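# The Limits of Stable Pricing with Unequal Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers of non-rivalrous goods, such as datasets, compete in prices for budget-constrained buyers. Chaudhury, Garg, Huang and Sharma proved that a response-aware rational equilibrium (RARE) exists up to the factor $b_{\rm avg}/b_{\min}$, and asked whether an exact one always exists. We show that it need not: their factor is exactly optimal at every value of the ratio. For linear and separable concave utilities, we prove a guarantee that needs no responses and does not depend on the budgets. There is always an $O(\log(nmU))$-approximate pure Nash equilibrium, where $n$ and $m$ count buyers and sellers and $U$ is the spread of marginal values. Finally, no constant-factor approximate Nash equilibrium is guaranteed, even for linear utilities. The optimal factor is $(\log(nmU))^{\Theta(1)}$; the previous lower bound was $1.363$.

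## 1. Model and results

There are $m\ge2$ sellers and $n$ buyers. Seller $j$ posts a price $p_j\ge0$ for her divisible good. Buyer $i$ has budget $b_i>0$ and buys a bundle $x\in[0,1]^m$ maximizing $u_i(x)$ subject to $p\cdot x\le b_i$. Goods are non-rivalrous, so buyers choose independently. An *allocation rule* selects among optimal bundles, and $R_j(p)$ denotes seller $j$'s revenue. Put $B=\sum_i b_i$ and $b_{\rm avg}=B/n$.

- Prices $p$ are a **$\kappa$-Nash equilibrium** if $R_j(q_j,p_{-j})\le\kappa R_j(p)$ for all $j$ and $q_j$.
- A response $q_{-j}$ to a deviation $q_j$ is **individually rational** if $R_k(q)\ge R_k(q_j,p_{-j})$ for all $k\ne j$.
- Prices $p$ are a **$\kappa$-RARE** if every deviation $q_j$ has an individually rational response with $R_j(q)\le\kappa R_j(p)$.

Every $\kappa$-Nash equilibrium is a $\kappa$-RARE.

### Previous results

Chaudhury, Garg, Huang and Sharma [1] introduced RARE. They consider continuous, strictly monotone utilities with $u_i(0)=0$, and prove that a $(b_{\rm avg}/b_{\min})$-RARE exists whenever the allocation rule is continuous. This covers all strictly concave utilities. Their first open question is whether an exact RARE exists when budgets differ.

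Chaudhury, Garg, Sharma and Song [2] studied linear utilities and showed that a $1.363$-Nash equilibrium need not exist. Their positive result changes the game: there are piecewise-linear convex price schedules against which no deviation to a uniform price gains more than a factor of $2$.

To my knowledge, no lower bound was known for RARE. For Nash equilibrium in uniform prices, I know of neither an earlier superconstant lower bound nor an earlier polylogarithmic guarantee.

### New results

**Theorem 1.** For all real numbers $1\le\kappa<\rho$, there is a market with $b_{\rm avg}/b_{\min}=\rho$ that has no $\kappa$-RARE. All buyers but one have the same budget. The utilities are continuous, strictly monotone and strictly concave, and vanish at $0$.

Thus the existence theorem of [1] is sharp for every $\rho$. Exact RARE can fail when $\rho$ is arbitrarily close to $1$. Demand is unique in these markets, so tie-breaking plays no role.

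Call a market **separable with spread $U$** if, after rescaling each utility,
$$u_i(x)=\sum_j\int_0^{x_j}v_{ij}(t)\,dt,$$
where each $v_{ij}$ is either identically zero or non-increasing with values in $[1,U]$. As in [2], buyers do not buy goods they value at zero. Every linear market is of this form, with $U$ the largest ratio between two nonzero values of one buyer. Write $N=nmU$.

**Theorem 2.** Every separable market has a $(40\ln N)$-Nash equilibrium, for arbitrary budgets and every allocation rule. From any initial prices, one is reached by finitely many profitable single-seller price changes. If all values are positive, $O(N\log N)$ changes suffice.

**Theorem 3.** For every integer $\kappa\ge1$, there is a linear market with positive values and $\ln N=O(\kappa^{10}\log(2\kappa))$ that has no $\kappa$-Nash equilibrium under any allocation rule.

Let $\kappa^*(N)$ be the best Nash factor that can be guaranteed in linear markets with $nmU\le N$. For large $N$, Theorems 2 and 3 give
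$$(\ln N)^{1/11}\le\kappa^*(N)\le40\ln N.$$

The three proofs are independent, and auxiliary notation is local to each section.

## 2. The factor $b_{\rm avg}/b_{\min}$ is optimal

We group sellers into teams so that paying a deviator's teammate well forces buyers to pay the deviator well. A deviation that gives a teammate a windfall then cannot be deterred, because an individually rational response must preserve that windfall. Sellers can avoid windfalls by charging very low prices, as in the equilibrium of [1]. When $\kappa<\rho$, they cannot all afford to do so.

### 2.1 Designing demand

Let $f$ be smooth on a neighborhood of $[0,1]^m$, with all partial derivatives positive on the cube. For $\theta\in(0,1)$, define
$$u(x)=f(x_1^\theta,\dots,x_m^\theta)-f(0),\qquad w_j(z)=z_j\,\partial_jf(z),\qquad y_j(p)=\min(1,p_j^{-\theta}),$$
with $y_j=1$ when $p_j=0$. The utility $u$ is continuous and strictly monotone.

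**Lemma 4.** For small $\theta$, the utility $u$ is strictly concave. Let $x$ be its optimal bundle at prices $p$ and budget $b\in[1,B]$. Put $z_j=x_j^\theta$ and $s_j=p_jx_j$.

(a) All $x_j$ are positive. There is $t\ge b/\sum_kw_k(z)$ such that $s_j\le tw_j(z)$ for all $j$, with equality if $x_j<1$. In particular,
$$s_j=\min(p_j,\,tw_j(z)).$$

(b) As $\theta\to0$, we have $\|z-y(p)\|_\infty\to0$, uniformly in $p$ and $b$.

*Proof.* Let $c>0$ be a lower bound on the partial derivatives of $f$, and let $C$ bound the norm of its Hessian. In the interior of the cube,
$$x_jx_k\,\partial_{jk}u=\theta^2z_jz_k\,\partial_{jk}f-\mathbf 1_{j=k}\,\theta(1-\theta)z_j\,\partial_jf.$$
Since $z_j^2\le z_j$, the Hessian form of $u-\frac c2\sum_jx_j^\theta$ at the vector $(\xi_jx_j)_j$ is at most
$$\Big(\theta^2C-\theta(1-\theta)\frac c2\Big)\sum_j\xi_j^2z_j.$$
For small $\theta$ this is nonpositive. By continuity, $u$ is then the sum of a concave function and a strictly concave function on the closed cube.

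(a) Suppose some $x_j=0$. Move a fraction $\delta$ of the way towards an affordable, strictly positive bundle. This gains order $\delta^\theta$ and loses $O(\delta)$, contradicting optimality. So $x>0$.

If $x=\mathbf 1$, take $t$ large. Otherwise the budget is exhausted and has a Lagrange multiplier $\nu>0$. We have $\partial_ju\ge\nu p_j$, with equality if $x_j<1$. Since $x_j\partial_ju=\theta w_j(z)$, take $t=\theta/\nu$. Summing over $j$ gives $b\le t\sum_kw_k(z)$.

(b) Affordability gives $z_j\le B^\theta y_j$. If $x_j=1$, then $z_j\ge y_j$. Otherwise (a) gives $p_jx_j\ge az_j$ for some $a\in(0,1]$ depending only on $f$. Hence $z_j^{1-\theta}\ge a^\theta y_j$. The claim follows because $z^{1-\theta}\to z$ uniformly on $[0,1]$. ∎

### 2.2 The market

Choose $\varepsilon\le1/4$, with $1/\varepsilon$ an integer, such that
$$(1-3\varepsilon)\rho\ge(1+2\varepsilon)\kappa.$$
Let $K=8/\varepsilon$. Choose a multiple $m$ of $K$ with $m>2^{14}\kappa\rho/\varepsilon^4$, and split the sellers into teams of size $K$. Put
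$$n=m/\varepsilon,\qquad B=\rho n,\qquad J=\frac{\varepsilon^2m}{4096}.$$
Then $4\kappa\rho/\varepsilon^2<J\le B$.

There are $n-1$ *poor* buyers with budget $1$ and one *rich* buyer with budget $B-n+1$. Thus $b_{\rm avg}/b_{\min}=\rho$. Exactly $m$ of the poor buyers are *special*. All other buyers, including the rich one, are *ordinary*. We obtain both utilities from Lemma 4.

**Ordinary buyers.** Put
$$\lambda=2\ln(16B),\qquad \mu=\frac{\varepsilon e^{-\lambda K}}{1+\lambda K},\qquad \zeta=\frac\mu4,\qquad \psi(z)=\frac z{z+\zeta}.$$
For a team $\tau$, write $Z_\tau=\sum_{k\in\tau}z_k$. Define
$$f^{\rm o}(z)=\sum_kz_k+\mu\sum_\tau e^{\lambda Z_\tau}\sum_{k\in\tau}\psi(z_k).$$
For $h\in\tau$,
$$\partial_hf^{\rm o}=1+\mu e^{\lambda Z_\tau}\Big(\psi'(z_h)+\lambda\sum_{k\in\tau}\psi(z_k)\Big).\tag{1}$$
This gives three properties.

- **(O1)** $z_h\le w_h(z)\le z_h+\varepsilon$.
- **(O2)** $\partial_hf^{\rm o}$ depends only on the coordinates of $h$'s team.
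- **(O3)** If $z_h\le\zeta$, raising a teammate's coordinate by at least $1/2$ multiplies $\partial_hf^{\rm o}$ by at least $8B$.

For (O1), use $z\psi'(z)\le1$. For (O3), note that $\psi'(z_h)\ge1/\mu$. So the second summand in (1) is at least $1$, and it is multiplied by at least $e^{\lambda/2}=16B$.

**Special buyers.** We use a smooth version of the modulo game from implementation theory [7], in which any player can make herself the winner.

For each team, choose a smooth $1$-periodic function $\chi_\tau:\mathbb R\to[0,1]$ that equals $1$ on an interval of length $1/(2m)$. Choose these functions with pairwise disjoint supports. Also choose a smooth $1$-periodic $\phi$ with $\phi'\ge-1/2$ and $\phi'(0)=2m$.

For a real vector $A=(A_\tau)$ with coordinate sum $\Sigma$, define
$$F(A)=\Sigma+\frac1\omega\sum_\tau\chi_\tau(\Sigma)\phi(\omega A_\tau).$$
For sufficiently large $\omega\ge2m$,
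$$\big|\partial_\tau F-1-\chi_\tau(\Sigma)\phi'(\omega A_\tau)\big|\le\tfrac14.\tag{2}$$
In particular, all partial derivatives of $F$ are positive. The special buyers use
$$f^{\rm s}(z)=F(A(z)),\qquad A_\tau(z)=8\sum_{k\in\tau}\ln(z_k+\zeta).$$
Their weights are
$$w_k(z)=8\psi(z_k)\,\partial_\tau F\qquad(k\in\tau).\tag{3}$$

We need the following property.

- **(S)** For every $j\in\tau$ and every $z_{-j}$, some $z_j\in[1/2,3/4]$ makes $\partial_\tau F\ge2m$ and $\partial_\sigma F\le2$ for all teams $\sigma\ne\tau$.

Indeed, as $z_j$ crosses this interval, $A_\tau$ increases by at least $8\ln(4/3)>2$. It therefore crosses an interval of length $1/(2m)$ on which $\chi_\tau(\Sigma)=1$. That interval contains a multiple of $1/\omega$, where (2) gives (S).

**Choice of $\theta$.** Nothing defined so far depends on $\theta$. By Lemma 4 and uniform continuity, we can fix $\theta$ so small that both utilities are strictly concave, $B^{-\theta}\ge1-\varepsilon/2$, and the following hold at all prices.

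- **(T1)** For every buyer, $\|z-y\|_\infty\le\varepsilon/2$.
- **(T2)** For ordinary buyers, $2^{-1/2}\le\partial_kf^{\rm o}(z)/\partial_kf^{\rm o}(y)\le2^{1/2}$ for all $k$.
- **(T3)** For special buyers, $\sum_k|w_k(z)-w_k(y)|\le1$.

**Lemma 5.** Suppose $j$ deviates to $q_j\in[J,2^{1/\theta}]$, and a teammate $h$ earns at least $8J$ immediately afterwards. Then $j$ earns at least $J$ after every individually rational response.

*Proof.* Consider any buyer at the final prices $q$. Since $y_j\ge1/2$, (T1) gives $z_j\ge1/4\ge\zeta$. By (O1) or (3), $w_j(z)\ge w_h(z)/8$. Lemma 4(a) then gives $s_j\ge\min(J,s_h/8)$. Summing over buyers,
$$R_j(q)\ge\min(J,R_h(q)/8).$$
Individual rationality gives $R_h(q)\ge8J$. ∎

### 2.3 Proof of Theorem 1

Suppose $p$ is a $\kappa$-RARE.

If seller $j$ charges $B$, then $z_j\ge1-\varepsilon$ for every buyer, whatever the other prices are. By (O1) and Lemma 4(a), she receives at least a fraction $(1-\varepsilon)/((1+\varepsilon)m)$ of every ordinary budget. Ordinary budgets total at least $(1-\varepsilon)B$. Therefore
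$$R_j(p)\ge\frac{(1-3\varepsilon)B}{\kappa m}\ge\frac1\varepsilon+2\qquad\text{for every }j.$$

The poor buyers have less than $m/\varepsilon$ in total. So at most $m/(1+\varepsilon)$ sellers receive more than $1/\varepsilon+1$ from them. Hence at least $\varepsilon m/2$ sellers receive at least $1$ from the rich buyer. Also, at most $\varepsilon m/4$ sellers have revenue above $4\rho/\varepsilon^2$.

Call a seller *good* if she receives at least $1$ from the rich buyer and her total revenue is at most $4\rho/\varepsilon^2$. There are at least $\varepsilon m/4$ good sellers and exactly $\varepsilon m/8$ teams. Thus the set $S$ of good sellers who have a good teammate satisfies $|S|\ge\varepsilon m/8$.

Every good seller $j$ has $\kappa R_j(p)<J$. To reach a contradiction, it suffices to give one of them a deviation as in Lemma 5. Write $y=y(p)$.

**Case 1: some $h\in S$ has $y_h\ge\zeta$.**

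Let $j$ be a good teammate of $h$. By (S), choose $y'_j\in[1/2,3/4]$ so that at $y'=(y'_j,y_{-j})$ their team has derivative $D=\partial_\tau F\ge2m$, while every other team has derivative at most $2$. Let $j$ deviate to
$$q_j=(y'_j)^{-1/\theta}\in[B,2^{1/\theta}].$$
By (3),
$$w_h(y')\ge4D,\qquad \sum_kw_k(y')\le8(K+1)D.$$
By (T3), each special buyer now has $w_h(z)\ge3D$ and $\sum_kw_k(z)\le9KD$.

Since $h$ is good, $p_h\ge1$. By Lemma 4(a), each special buyer pays her at least $1/(3K)$. Her revenue is at least $m/(3K)\ge8J$, as required.

**Case 2: every $k\in S$ has $y_k<\zeta$.**

All these sellers have prices above $B$, so no buyer can buy their goods completely. Choose teammates $j,h\in S$, and let $j$ deviate to $q_j=J$. This raises $y_j$ from below $1/4$ to above $3/4$.

Consider the rich buyer, and use primes for quantities after the deviation. For $p_k>0$, Lemma 4(a) says
$$s_k^{1-\theta}\le t\,p_k^{-\theta}\,\partial_kf^{\rm o}(z),\qquad\text{with equality if }x_k<1.\tag{4}$$
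For $h$, equality holds both before and after the deviation. We have $s_h\ge1$ and $s'_h\le B$. By (O3) and (T2),
$$B\ge\Big(\frac{s'_h}{s_h}\Big)^{1-\theta}\ge4B\,\frac{t'}t.$$
Hence $t'\le t/4$.

Now take a seller $k$ outside the team. If her good was bought completely before, her payment cannot increase. Otherwise (4), (O2) and (T2) give $(s'_k/s_k)^{1-\theta}\le1/2$, so $s'_k\le s_k/2$.

At least $\varepsilon m/8-K\ge\varepsilon m/16$ members of $S$ lie outside the team, and each loses at least $1/2$. The rich buyer exhausts her budget both times, so she now pays the team at least $\varepsilon m/32$. At most $J\le\varepsilon m/64$ of this goes to $j$. Some teammate therefore receives at least $\varepsilon m/(64K)=8J$, as required. ∎

## 3. A logarithmic pure Nash equilibrium

We construct an approximate potential, a method familiar from weighted congestion games [5]. Ours is a truncated form of the spending-weighted logarithm of bang-per-buck. That quantity appears in Shmyrev's program for Fisher markets [3, 4].

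Ignore sellers whose goods nobody values, since they always earn zero. For $\lambda>0$, let
$$a_{ij}(\lambda,q)=q\cdot\big|\{t\in[0,1]:v_{ij}(t)\ge\lambda q\}\big|,$$
where $|\cdot|$ denotes length. This is the cost, at price $q$, of the part of good $j$ that gives buyer $i$ bang-per-buck at least $\lambda$.

Every optimal bundle of buyer $i$ has a Lagrange multiplier $\lambda^*\ge0$, which we call its *cutoff*. Each $x_j$ maximizes $\int_0^{x_j}(v_{ij}(t)-\lambda^*p_j)\,dt$, and the budget is exhausted if $\lambda^*>0$. Whatever the tie-breaking, the payments $s_{ij}$ therefore satisfy
$$a_{ij}(\lambda,p_j)\le s_{ij}\ \ \text{if }\lambda>\lambda^*,\qquad a_{ij}(\lambda,p_j)\ge s_{ij}\ \ \text{if }0<\lambda\le\lambda^*.\tag{5}$$

Let $c_j$ be the largest budget of a buyer who values good $j$, and put $r_j=c_j/(mU)$.

**Lemma 6.** Fix $p_{-j}$. For every price $q$, some price in $[c_j/N,\,Uc_j]$ earns seller $j$ at least $\max(r_j,R_j(q,p_{-j}))$.

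*Proof.* First, price $r_j$ earns at least $r_j$. Consider a buyer with budget $c_j$ who values $j$. If she does not buy all of $j$, her cutoff is at least $1/r_j$. She then exhausts her budget on goods priced at most $Ur_j=c_j/m$, while paying $j$ strictly less than $c_j/m$. This is impossible.

Prices below $c_j/N=r_j/n$ earn less than $r_j$. It remains to show that price $c_j$ is at least as good as any $q>Uc_j$.

A buyer who pays $j$ an amount $s>0$ at price $q$ has cutoff $\lambda\le U/q<1/c_j$. Let $\lambda'$ be her cutoff when $j$ charges $c_j$. If $\lambda'<1/c_j$, she buys all of $j$ and pays $c_j\ge s$. Otherwise $\lambda'>\lambda$. She then exhausts her budget and, by (5), spends no more than before on each other good. Again she pays $j$ at least $s$. ∎

Define
$$I_i=\Big[\frac1{2NUb_i},\ \frac{eNU}{b_i}\Big],\qquad \Phi(p)=\sum_i\int_{I_i}\min\Big(b_i,\sum_ka_{ik}(\lambda,p_k)\Big)\frac{d\lambda}\lambda.$$
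Each interval has logarithmic length $L=\ln(2eN^2U^2)$, so $0\le\Phi\le LB$. Since $N\ge\max(2,U)$, we have $6L\le40\ln N$.

Seller $j$'s contribution to the potential is $\Delta_j(p)=\Phi(p)-\Phi(0,p_{-j})$. Explicitly,
$$\Delta_j(p)=\sum_i\int_{I_i}\min\Big(a_{ij}(\lambda,p_j),\ \Big(b_i-\sum_{k\ne j}a_{ik}(\lambda,p_k)\Big)^+\Big)\frac{d\lambda}\lambda.\tag{6}$$

**Lemma 7.**

(a) $\Delta_j(p)\le L\,R_j(p)$ for all $p$.

(b) If $q\in[c_j/N,Uc_j]$ and $D=R_j(q,p_{-j})\ge r_j$, then $\Delta_j(q/e,p_{-j})\ge D/(2e)$.

*Proof.* (a) For $\lambda>\lambda^*$, the first argument of the minimum in (6) is at most $s_{ij}$ by (5). For $\lambda\le\lambda^*$, the budget is exhausted, and (5) shows that the second argument is at most $s_{ij}$. Integrate and sum over buyers.

(b) Take payments and cutoffs at $(q,p_{-j})$. Buyers with $b_i<c_j/(2N)$ pay at most $r_j/2\le D/2$ in total.

Consider any other buyer with $s_{ij}>0$. She has $b_i\le c_j\le2Nb_i$, so
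$$b_i/N\le q\le2NUb_i.$$
Put $\mu=\max(\lambda^*,1/q)$. Then $1/q\le\mu\le U/q$, which gives $[\mu,e\mu]\subseteq I_i$. Also $a_{ij}(\mu,q)\ge s_{ij}$: this is (5) if $\mu=\lambda^*$, and otherwise $a_{ij}(\mu,q)=q$.

For $\mu<\lambda\le e\mu$, we therefore have
$$a_{ij}(\lambda,q/e)=\frac1e\,a_{ij}(\lambda/e,q)\ge\frac{s_{ij}}e,\qquad b_i-\sum_{k\ne j}a_{ik}(\lambda,p_k)\ge s_{ij}.$$
This interval has logarithmic length $1$, so the buyer contributes at least $s_{ij}/e$ to $\Delta_j(q/e,p_{-j})$. Summing proves (b). ∎

*Proof of Theorem 2.* Suppose $p$ is not a $6L$-Nash equilibrium. By Lemma 6, some seller $j$ has a price $q\in[c_j/N,Uc_j]$ earning $D\ge r_j$ with $D>6L\,R_j(p)$. Change her price to $q/e$. By Lemma 7, the potential increases by at least
$$\frac D{2e}-\frac D6\ge\frac{r_j}{60}.$$
The same lemma shows that her new revenue is at least $D/(2eL)>R_j(p)$, so the change is profitable.

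Since $\Phi$ is bounded, the process stops at a $6L$-Nash equilibrium. If all values are positive, then $r_j=b_{\max}/(mU)\ge B/N$ for every $j$. The process then takes at most $60LN$ steps. ∎

**Remark on revenue.** If all values are positive, every $\kappa$-Nash equilibrium has total revenue at least $B/(1+\kappa/m)$. The reason is that the lowest-earning seller could collect all unspent money by charging $b_{\max}$. So when $m\gg\log N$, the equilibrium of Theorem 2 extracts almost the whole budget. The equilibrium constructed in [1] extracts $nb_{\min}$.

## 4. No constant factor for linear utilities

Superconstant lower bounds are known for weighted congestion games [6]. We give a direct construction for pricing.

Each important seller will be forced to choose between a low and a high price. *Gate* sellers form a tree, and a gate who prices low leaves money available to *entrant* sellers below her. A gate can remain low only if few entrants take that money. This forces a long path of low gates with a little money left at each one. Some entrant can then collect enough along the path to make a large gain.

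### 4.1 The market

Put
$$K=10\kappa,\qquad T=2K^5,\qquad \eta=\frac1{2K^3},$$
$$W_t=K^{2(T+1-t)}\quad(1\le t\le T+1),\qquad M_t=2KW_t\quad(1\le t\le T).$$
Then $M_t$ divides $M_1$, and $M_t\eta=W_{t+1}$.

The **gates** are the nodes of a complete $K^4$-ary tree with levels $1,\dots,T$. Below each leaf are $M_1$ **entrants**, numbered $0,\dots,M_1-1$. Gates and entrants are the **main** sellers. There are also $\Lambda$ **fringe** sellers, with $\Lambda$ chosen below.

Buyers come in classes of identical buyers. The *weight* of a class is its total budget. Individual budgets are taken from the numbers
$$\beta_t=\Lambda^{-3(T+4-t)},\qquad 1\le t\le T+3.$$
Each class has some *listed* sellers and possibly a *guard*, who is not counted as listed.

| Class | Weight | Individual budget | Listed sellers and their values | Guard |
|---|---|---|---|---|
| $P_\varnothing$ | $W_1$ | $\beta_1$ | the root, value $\beta_1$ | none |
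| $P_g$, for $g$ at level $t<T$ | $W_{t+1}$ | $\beta_{t+1}$ | children of $g$, value $\beta_{t+1}$ | $g$ |
| $G_{g,a}$, for $g$ at level $t$ and $a\in\mathbb Z/M_t$ | $\eta$ | $\beta_{T+1}$ | entrants below $g$ numbered $a$ modulo $M_t$, value $\beta_{T+1}$ | $g$ |
| $H_c$, for an entrant $c$ | $1$ | $\beta_{T+2}$ | all gates above $c$, value $4^{T-t}\beta_{T+2}$ at level $t$ | $c$ |
| $O_g$, for $g$ at level $t$ | $W_t/K$ | $\beta_{T+3}$ | $g$, value $\beta_{T+3}$ | none |
| $O_c$, for an entrant $c$ | $K$ | $\beta_{T+3}$ | $c$, value $\beta_{T+3}$ | none |

A class with individual budget $\beta$ values its guard at $\Lambda^3/\beta_1$. It values each fringe seller at $\beta/\Lambda^2$, and each remaining main seller at $\beta/\Lambda^3$.

The number $C$ of classes and the total weight $B$ are integers independent of $\Lambda$. Set
$$\Lambda=2K^3\,4^T\kappa BC.$$
Every class then has an integer number of buyers. All listed values are at most $1$, and there are at most $C$ main sellers.

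We have $B,C,\Lambda,m=K^{O(T)}$ and $n,U=\Lambda^{O(T)}$. Thus
$$\ln N=O(T^2\log K)=O(\kappa^{10}\log(2\kappa)).$$

### 4.2 Structure of an approximate equilibrium

Fix any allocation rule, and suppose $p$ is a $\kappa$-Nash equilibrium.

At a given class, say that another seller is *ahead of* $j$ if her bang-per-buck is at least $j$'s. If the sellers ahead of $j$ have total price $A$, a buyer with budget $\beta$ pays $j$ at least $\min(p_j,\beta-A)$, under any tie-breaking.

Consider a class with individual budget $\beta$ that values main seller $j$ at $v$. Call $j$ **active** there if
$$\beta/\Lambda<p_j\le\Lambda^2v.$$
Only listed sellers and guards can be active.

**Claim 8.** The classes at which a main seller $j$ is inactive pay her at most $1$ in total.

*Proof.* If $p_j\le\beta/\Lambda$, the class pays her at most $B/\Lambda\le1/C$.

Suppose instead that $p_j>\Lambda^2v$. Some fringe seller earns at most $B/\Lambda$. By deviating to price $\beta$, she offers this class bang-per-buck $\Lambda^{-2}$, strictly more than $j$ does. If a buyer paid $j$ an amount $s>0$, then all goods ahead of the deviator were bought completely, and their prices total at most $\beta-s$. So the deviator receives at least $s$ from that buyer. Since $p$ is a $\kappa$-Nash equilibrium, the class pays $j$ at most $\kappa B/\Lambda\le1/C$. ∎

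**Claim 9.** Suppose $j$ is listed at a class with individual budget $\beta$ and deviates to $\beta/2$. If the guard and listed sellers who are ahead of her have total price at most $\beta/4$, she earns half the weight of that class.

*Proof.* Her bang-per-buck is at least $2$. The sellers who are neither listed nor the guard have total value at most $\beta/\Lambda+C\beta/\Lambda^3\le\beta/2$. Those among them who are ahead of her therefore have total price at most $\beta/4$. So her good is bought completely. ∎

Apply Claim 9 to the classes $O_j$. It gives
$$R_g(p)\ge5W_{t+1}\ \text{ for a level-}t\text{ gate},\qquad R_c(p)\ge5\ \text{ for an entrant}.\tag{7}$$
A level-$t$ gate guards total weight at most $2W_{t+1}$, and an entrant guards weight $1$. By Claim 8 and (7), every main seller is active at some class where she is listed.

Call a main seller **low** if she is active and listed at some $P$-class or $G$-class. Otherwise call her **high**. Since $\beta_{t+1}=\Lambda^3\beta_t$, we get the following.

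- A low level-$t$ gate has price at most $\beta_{t+1}/\Lambda$. She is active only at the $P$-class listing her, and earns at most $W_t+1$.
- A low entrant has price at most $\beta_{T+2}/\Lambda$, and is active only at $G$-classes.
- A high gate has price in $[\beta_{T+1},\Lambda^2]$.
- A high entrant has price in $[\beta_{T+2},\Lambda^2]$, and earns at most $K+2$.

**Claim 10.** A class whose guard is high pays nothing to its active listed sellers.

*Proof.* The guard's price is at least the individual budget $\beta$, and her bang-per-buck is at least $\Lambda/\beta_1$. An active listed seller has bang-per-buck strictly below $\Lambda/\beta\le\Lambda/\beta_1$. ∎

Let $\ell(g)$ be the number of low entrants below gate $g$. By Claims 8 and 10, a high level-$t$ gate earns at most
$$W_t/K+2W_{t+1}+\ell(g)+1.$$
Consequently,
$$g\text{ is high and }\ell(g)\le W_t/K\quad\Longrightarrow\quad R_g(p)<\frac{5W_t}K=\frac{W_t}{2\kappa}.\tag{8}$$

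### 4.3 Proof of Theorem 3

**Step 1: the root is low.**

By Claims 8 and 10, a low gate with a high parent earns at most $1$, contradicting (7). The same holds for a low entrant if all gates above her are high.

So if the root is high, all main sellers are high. By (8), the root then earns less than $W_1/(2\kappa)$. But Claim 9 lets her earn $W_1/2$ from $P_\varnothing$, a contradiction.

**Step 2: if a level-$t$ gate $g$ and all her ancestors are low, then $\ell(g)\le KW_t$.**

Put $\beta=\beta_{T+2}$, and let $g$ deviate to $\beta/2$. Consider $H_c$ for a low entrant $c$ below $g$.

The entrant $c$ and the ancestors of $g$ have total price at most $T\beta/\Lambda\le\beta/12$. The listed gate $d$ levels below $g$ is ahead of her only if that gate's price is at most $4^{-d}\beta/2$. These prices total at most $\beta/6$.

Claim 9 thus gives $g$ revenue $1/2$ from each such class. Hence $\ell(g)/2\le\kappa(W_t+1)$, which implies $\ell(g)\le KW_t$.

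**Step 3: if moreover $t<T$, then $g$ has a low child.**

Suppose all her children are high. By Step 2, some child $g'$ has
$$\ell(g')\le KW_t/K^4=W_{t+1}/K.$$
By (8), this child earns less than $W_{t+1}/(2\kappa)$.

Let her deviate to $\beta_{t+1}/2$. At $P_g$, no sibling is ahead of her, and the guard's price is at most $\beta_{t+1}/\Lambda$. Claim 9 gives her $W_{t+1}/2$, a contradiction.

**Step 4: some entrant gains more than a factor $\kappa$.**

Steps 1–3 give a root-to-leaf path $g_1,\dots,g_T$ of low gates with
$$\ell(g_t)\le KW_t=M_t/2.$$
Call $G_{g_t,a}$ *free* if it lists no low entrant. Each entrant below $g_t$ is listed in exactly one of these $M_t$ classes, so at least half of them are free.

The number of a uniformly random entrant below $g_T$ is uniform modulo each $M_t$. Hence some entrant $c$ is listed in at least $T/2$ free classes. She is high, so she earns at most $K+2$.

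Let her deviate to $\beta_{T+1}/2$. At each of these free classes, the other listed sellers are high and are not ahead of her. The guard's price is at most $\beta_{T+1}/\Lambda$. By Claim 9, she earns at least
$$\frac T2\cdot\frac\eta2=\frac{K^2}4>\kappa(K+2).$$
This contradicts the assumption that $p$ is a $\kappa$-Nash equilibrium. ∎

## 5. What remains open

Theorem 1 uses non-separable utilities, and Theorem 3 concerns Nash equilibrium. Whether linear markets always have an exact or constant-factor RARE remains open; Theorem 2 gives a logarithmic factor. It also remains to find the exponent in $\kappa^*(N)=(\log N)^{\Theta(1)}$, and to decide whether the dependence on $U$ is necessary.
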